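\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curves with a prescribed number of points]{Curves of fixed genus with a prescribed number of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 14G05, 14H25}
\keywords{Rational points, global function field, hyperelliptic curve, local-global principle}

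\begin{abstract}
Given a global function field $k$ and integers $g \ge 5$ and $n \ge 0$, one can effectively construct a hyperelliptic curve of genus $g$ over $k$ that has exactly $n$ rational points and has points over every completion. Over a number field, such a curve exists whenever $n \le \max(2g,4g-14)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a number field or the function field of a curve over a finite field, and $k_v$ is its completion at a place $v$. A \defi{hyperelliptic curve} is a smooth, projective, geometrically integral curve of genus at least $2$ with a morphism of degree $2$ to $\PP^1_k$; we specify it by an affine equation. A curve $X$ is \defi{locally soluble} if $X(k_v) \ne \emptyset$ for every $v$. In characteristic $p$, it is \defi{isotrivial} if $X_{\bar k}$ can be defined over a finite field.

Poonen \cite[Theorem~1.1]{Poonen} gave an algorithm that, given $k$ and $n \ge 0$, finds a locally soluble curve over $k$ with exactly $n$ rational points. For $n=0$ this is a counterexample to the local-global principle. The curve is the top of a tower of double covers, and its genus tends to infinity with $n$. Over number fields, the case $n=0$ has since been realized in every genus $g \ge 2$ by Clark \cite{Clark} and in genus $1$ by Wu \cite{Wu}. Santicola \cite{Santicola} prescribed the set of rational points itself when $k=\Q$, again with unbounded genus. Over a number field the genus should have to grow with $n$, because Lang's conjecture implies a bound for $\#X(k)$ in terms of $k$ and $g \ge 2$ \cite{CHM}. Over $\F_p(t)$, on the other hand, Concei\c{c}\~ao, Ulmer, and Voloch \cite{CUV,UV} found nonisotrivial curves of fixed genus with arbitrarily many rational points, but the number of points on these curves was not determined.

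We show that over a function field the genus and the exact number of points can be prescribed independently.

\begin{theorem}\label{T:main}
There is an algorithm that, given a global function field $k$ and integers $g \ge 5$ and $n \ge 0$, returns a nonisotrivial, locally soluble hyperelliptic curve $X$ over $k$ of genus $g$ with $\#X(k)=n$.
\end{theorem}

There is no restriction on the characteristic or on the constant field. Over number fields we obtain every genus beyond a linear function of $n$.

\begin{theorem}\label{T:number}
Let $k$ be a number field, let $g \ge 5$, and let $0 \le n \le \max(2g,4g-14)$. Then some locally soluble hyperelliptic curve over $k$ of genus $g$ has exactly $n$ rational points. If $g \ge 2n+18$, such a curve can be computed from $k$, $g$, and $n$.
\end{theorem}

\begin{remark}
The natural range for Theorem~\ref{T:main} would be $g \ge 2$. We do not settle the genera $2$, $3$, and $4$; see Section~\ref{S:other}.
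\end{remark}

The identity that produces many points is the Frobenius identity of \cite{CUV}. We apply it to an asymmetric family of curves, for which we can show that there are no unexpected points and that the expected ones can be added two at a time. The first of these steps counts zeros of logarithmic differentials, in the spirit of Mason \cite{Mason} and Corvaja--Zannier \cite{CZ}.

\section{Proof for function fields}

We use the following facts.
\begin{enumerate}
\item[(a)] A curve of genus at least $2$ over a number field has finitely many rational points \cite{Faltings}. For a smooth nonisotrivial curve of genus at least $2$ over a global function field, the set of rational points is finite \cite[Th\'eor\`eme~4]{Samuel} and computable, by the height bound \cite[\S8, Corollaire~2]{Szpiro}; see the proof of \cite[Lemma~2.1]{Poonen}.
\item[(b)] Let $\Char k=2$, and write $\wp(y)=y^2+y$. Suppose that the poles of $F \in k(x)$ are separable over $k$ and have odd orders $o_1,\dots,o_r$. Then $\wp(y)=F$ has a smooth projective model, its genus satisfies $2g+2=\sum(o_i+1)$, and it has exactly one rational point above each rational pole.
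\item[(c)] A hyperelliptic curve is nonisotrivial if four of its branch points have nonconstant cross-ratio. In the situation of (b), it is also nonisotrivial if $F$ has simple poles $e_1,e_2$ with residues $r_1,r_2$ such that $r_1r_2/(e_1-e_2)^2$ is nonconstant. Indeed, both quantities depend only on the curve and the chosen branch points.
\end{enumerate}

\subsection{Curves with few points}

Small values of $n$ are handled by twisting, a familiar way of removing rational points (compare \cite{Clark,Legrand}). The next lemma applies to number fields too.

\begin{lemma}\label{L:few}
Let $k$ be a global field and $g \ge 5$. Suppose that $0 \le n \le 2g$ if $\Char k \ne 2$, and that $0 \le n \le g+1$ if $\Char k=2$. Then there is a locally soluble hyperelliptic curve of genus $g$ over $k$ with exactly $n$ rational points. If $\Char k>0$, it can be taken to be nonisotrivial by criterion \textup{(c)}.
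\end{lemma}

\begin{proof}
Suppose first that $\Char k \ne 2$. Choose monic separable irreducible polynomials $G_1,\dots,G_r$ of total degree $2g+2$, of which $n$ are linear, at most one is cubic, and the rest are quadratic. If $n=0$, include $x^2-a$, $x^2-b$, $x^2-ab$, $x^2-c$, where $a,b,ab,c$ are nonsquares such that in each $k_v$ one of them is a square; these are constructed in the proof of \cite[Theorem~1.1]{Poonen}. Fix a nonarchimedean absolute value on $\bar k$. Replace each $G_i(x)$ by $G_i(x-c_i)$, with $c_i \in k$ so large that the new roots have absolute value $|c_i|$, and with $1<|c_1|<|c_2|<\cdots$. Then $F=\prod G_i$ is separable. A subproduct of degree at least $8$ has at least four factors, so four of its roots have a cross-ratio of absolute value different from $1$. Thus (c) applies to it when $\Char k>0$.

Choose a finite set of places $S$ such that $\OO_S$ is a principal ideal domain, $G_i \in \OO_S[x]$ for all $i$, and the discriminant of $F$ is a unit. Let $\gamma$ be a prime element of $\OO_S$, and let $X$ be the curve $\gamma y^2=F(x)$. It has $n$ rational Weierstrass points, and it has a Weierstrass point over every $k_v$.

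Suppose that another rational point lies above $(x_0:z_0) \in \PP^1(k)$, with $x_0,z_0 \in \OO_S$ coprime. The homogenized values $G_i(x_0,z_0)$ are pairwise coprime, so all but one of them are units times squares. Delete the remaining factor from $F$, and if its degree is odd, delete one more factor of odd degree. What is left is a polynomial $G$ of even degree at least $2g-2 \ge 8$, and $(x_0:z_0)$ lifts to a rational point on $\varepsilon y^2=G(x)$ for some $\varepsilon \in \OO_S^\times/\OO_S^{\times2}$. By (a), $(x_0:z_0)$ lies in a finite set independent of $\gamma$. It also determines the ideal $(\gamma)$. So $\#X(k)=n$ for all but finitely many $(\gamma)$.

Now suppose that $\Char k=2$. If $n \ne g$, choose and translate polynomials $G_i$ as before, but with total degree $g+1$ and with no special requirement for $n=0$, and put $F_i=G_i'/G_i$. If $n=g$, do this with $g$ linear polynomials and then replace $F_1$ by $F_1^3$. Let $F=\sum F_i$. By (b), the curve $\wp(y)=F$ has genus $g$. Deleting any one $F_i$ leaves a curve of genus at least $2$, and leaves at least two terms with simple poles of residue $1$, so (c) applies to that curve.

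Choose a finite nonempty set of places $S$ such that for $v \notin S$ the poles of $F$ are integral and distinct modulo $v$, and the residue field has more than $4g^2$ elements. Let $\pp \notin S$ be a place of large degree that splits completely in the splitting field of $\prod G_i$. By Riemann--Roch there is $\gamma \in k$ vanishing on $S$ whose only pole is a simple pole at $\pp$. Let $X$ be the curve $\wp(y)=F(x)+\gamma$. It has $n$ rational Weierstrass points. It has $k_v$-points above $x=\infty$ for $v \in S$, and a Weierstrass point over $k_\pp$. At every other place it has good reduction, and hence a local point by the Weil bound and Hensel's lemma.

Suppose that a rational point that is not a Weierstrass point lies above $x_0 \in \PP^1(k)$. At each $v \notin S$, at most one $F_i(x_0)$ has a pole. At $\pp$ some $F_j(x_0)$ must have a pole. Put $G=F-F_j$, so that
\[
G(x_0) \equiv F_j(x_0)+\gamma \pmod{\wp(k)}.
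\]
At each $v \notin S$, one of the two sides is integral. At each $v \in S$, one of them has pole order bounded independently of $x_0$ and $\gamma$, because $G$ and $F_j$ have no common pole. The Artin--Schreier class of $G(x_0)$ therefore has bounded conductor, so it lies in a fixed finite subset of $k/\wp(k)$. By (a), $x_0$ lies in a finite set independent of $\gamma$. Since $F(x_0)$ has a pole at $\pp$, this is impossible if $\deg \pp$ is large enough.
\end{proof}

\subsection{A family of curves}

For the rest of this section, $k$ is a function field of characteristic $p$ with constant field $\F_q$, and $g \ge 5$. For large $N$, the number of places of degree $N$ exceeds the class number. So we may fix $t \in k$ with divisor $\pp_0-\pp_\infty$ for two distinct places $\pp_0,\pp_\infty$.

We next choose two integers $l$ and $m$. If $p$ is odd, put
\[
(l,m)=\begin{cases} (g,\,g+1) & \text{if } p \nmid g(g+1),\\[2pt]
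\left(\frac{2g+1-p}{2},\,\frac{2g+1+p}{2}\right) & \text{if } p \mid g(g+1).\end{cases}
\]
In the second case $p \le g+1$. It follows that $l \ge 5$, except when
\begin{equation}\label{E:four}
(l,m,p) \in \{(4,7,3),\ (3,8,5),\ (3,10,7),\ (4,11,7)\}.
\end{equation}
If $p=2$, choose $(l,m)$ and $P \in \F_2[x,x^{-1}]$ from the following table, and put $f(x)=P(x)+1/(x+1)$. For $g=5$ we will use both row A and row C.
\[
\begin{array}{c|l|l|l}
 & g & (l,m) & P\\ \hline
\mathrm A & \text{odd} & l \text{ odd},\ l+m=g+1,\ m-l \in \{2,4\} & 0\\
\mathrm B & 2^a(c+2),\ \ a,c \ge 1,\ c \text{ odd} & (-1,\,2^{a+1}-1) & x^c\\
\mathrm C & 5, \text{ or } 8,32,128,\dots & (1,3) & x^{(2g-7)/3}\\
\mathrm D & 16,64,256,\dots & (1,3) & x^{(2g-11)/3}+x^{-1}
\end{array}
\]
In every characteristic we have
\begin{equation}\label{E:lm}
\gcd(l,m)=1,\qquad p \nmid lm,\qquad m \ge 3,\qquad m-l \in \{1,p,p^2,\dots\}.
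\end{equation}

Call a positive integer $d$ \defi{admissible} if it is prime to $2p$. For such $d$, choose $r,s \in \Z$ with $mr-ls=d$, and put $x_1=t^rx^l$ and $x_2=t^sx^m$. The map $x \mapsto (x_1,x_2)$ is a bijection from $k^\times$ to the set of solutions in $k^\times \times k^\times$ of
\begin{equation}\label{E:torus}
x_1^m=t^dx_2^l.
\end{equation}
Let $X_d$ be the double cover of the $x$-line given by
\[
y^2=(x_1-1)(x_2-1) \quad\text{if $p$ is odd},\qquad
\wp(y)=f(x_1)+f(x_2) \quad\text{if $p=2$}.
\]
The equations $x_1=1$ and $x_2=1$ have $|l|$ and $m$ simple roots, and no common root. So $X_d$ has genus $g$ if $p$ is odd. If $p=2$, let $c=\deg P$ in rows B, C, D; it is odd. The sum in (b) is then $2(l+m)$, $(c+2)(m+1)+2$, $3c+9$, and $3c+13$ in the four rows, so the genus is again $g$. The roots of $x_2=1$ are constant multiples of one another, and the ratio of a root of $x_1=1$ to a root of $x_2=1$ has $lm$-th power $t^{-d}$. Since $m \ge 3$, criterion (c) shows that $X_d$ is nonisotrivial.

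Call a point of $X_d(k)$ \defi{trivial} if $x \in \{0,\infty\}$ or $x_1=1$ or $x_2=1$. A \defi{type} is a triple $i=(\epsilon,Q,R)$, where $\epsilon=\pm1$ and $Q,R$ are powers of $p$ with $\min(Q,R)=1$. Put
\[
a_i=mQ-\epsilon lR.
\]
This is a nonzero integer prime to $lm$. A solution of \eqref{E:torus} is \defi{special of type $i$} if
\[
(x_1,x_2)=(W^Q,W^{\epsilon R}) \quad\text{for some $W \in k$ with } W^{a_i}=t^d.
\]
There are $\gcd(a_i,q-1)$ such solutions if $a_i \mid d$, and none otherwise. The order of $W$ at $\pp_0$ is prime to $2p$, so a special solution determines its type and $W$.

A special solution with $\epsilon=1$ lies below two rational points of $X_d$, because $(W^Q-1)(W^R-1)=(W-1)^{Q+R}$ and $f(W^2)=f(W)^2$ in the respective characteristics. Consider $\epsilon=-1$. If $p$ is odd, there is no rational point above the solution, since $-W$ is not a square. If $p=2$, then $f(W)+f(W^{-1})=P(W)+P(W^{-1})+1$. In rows B, C, D this has a pole of odd order at $\pp_0$, and in row A it equals $1$.

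Accordingly, let $I$ be the set of all types if we are in row A and $\F_4 \subset k$, and let $I$ be the set of types with $\epsilon=1$ in all other cases. A special solution lies below two rational points if its type is in $I$, and below none otherwise.

\subsection{The rational points of $X_d$}

In this subsection, zeros, poles, and degrees refer to the smooth projective curve over $\overline{\F}_q$ attached to $k$. The constants in $O(1)$ depend only on $k,t,l,m,P$; in particular they are independent of $d$.

Consider a nontrivial point of $X_d(k)$ at which $x_1$ and $x_2$ are nonconstant. Write $x_1=U^Q$ and $x_2=V^R$, where $Q,R$ are powers of $p$ and $U,V \in k \setminus k^p$. Since $t^d \notin k^p$, we have $\min(Q,R)=1$. The equation of $X_d$ gives
\begin{equation}\label{E:UV}
(U-1)(V-1) \in k^{\times2} \quad\text{if $p$ is odd},\qquad
f(U)+f(V) \in \wp(k) \quad\text{if $p=2$}.
\end{equation}
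If $R=1$, put $(\lambda,\kappa)=(l,mQ)$. If $R>1$, interchange $U$ and $V$ and put $(\lambda,\kappa)=(m,lR)$. In both cases
\begin{equation}\label{E:relation}
U^\kappa=t^{\pm d}V^\lambda,
\end{equation}
where $\gcd(\lambda,\kappa)=1$, $|\lambda| \ne |\kappa|$, and $p \nmid \lambda$. Note that $\lambda=O(1)$, whereas $\kappa$ may be large.

Let $S$ be the set of zeros and poles of $t$. By \eqref{E:relation}, the divisors of $U$ and $V$ outside $S$ are $\lambda Z$ and $\kappa Z$ for some divisor $Z$. Write $Z=Z_0-Z_\infty$ with $Z_0,Z_\infty$ effective and disjoint. Let $\chi_0$ and $\chi_\infty$ be the numbers of points of $Z_0$ and $Z_\infty$ whose multiplicity is prime to $p$, and let $\chi=\chi_0+\chi_\infty$. At any point, let $\alpha,\beta \ge 0$ be its multiplicities as a zero of $U-1$ and of $V-1$. Let $T$ be the set of points outside $S$ where $\alpha \ne \beta$.

For $\phi \in k^\times$, write $\omega_\phi=\dd\phi/\phi$. Its poles are simple, and they are the points where $p \nmid \ord \phi$. If $\phi-1$ vanishes to order $\nu \ge 1$ at a point, then $\ord \omega_\phi \ge \nu-1$ there, with strict inequality exactly when $p \mid \nu$. The divisor of a nonzero differential has degree $O(1)$. Hence, counting with multiplicity,
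\begin{equation}\label{E:zeros}
\text{$\omega_U$, $\omega_V$, and $\omega_U-\omega_V$ (if nonzero) each have at most $\chi+O(1)$ zeros.}
\end{equation}
Let $S'$ be the union of $S$ and the set of zeros of $\omega_t$. By \eqref{E:relation},
\begin{equation}\label{E:linear}
\kappa\omega_U-\lambda\omega_V=\pm d\,\omega_t.
\end{equation}
So $\omega_U$ and $\omega_V$ have no common zero outside $S'$, and in particular $\min(\alpha,\beta) \le 1$ outside $S'$.

\begin{lemma}\label{L:odd}
If $p$ is odd, then $\deg Z_0+\deg Z_\infty+\#T=O(1)$.
\end{lemma}

\begin{proof}
Since $lp>m$, we have $3 \le l \le \lambda<\kappa$ and $\kappa \ge m$. Since $\lambda+\kappa$ is odd, \eqref{E:UV} shows that all multiplicities in $Z_\infty$ are even. It also shows that $\alpha \equiv \beta \pmod 2$ outside $S$. Thus every point of $T$ is a zero of $\omega_U$ or $\omega_V$, and
\begin{equation}\label{E:T}
\#T \le 2\chi+O(1).
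\end{equation}

Consider
\[
\Psi=\omega_{(U-1)/(V-1)}=\frac{\dd U}{U-1}-\frac{\dd V}{V-1}.
\]
Its poles are simple and lie in $S$, in $T$, or among the points counted by $\chi_\infty$. At a point counted by $\chi_0$, of multiplicity $\mu$ in $Z_0$, its order is exactly $\lambda\mu-1$; in particular $\Psi \ne 0$ if $\chi_0>0$. Comparing zeros and poles, and doing the same with $1/U$ and $1/V$ in place of $U$ and $V$, we get
\begin{equation}\label{E:pair}
(\lambda-1)\chi_0 \le \#T+\chi_\infty+O(1),\qquad
(2\lambda-1)\chi_\infty \le \#T+\chi_0+O(1).
\end{equation}
So $\lambda\chi_0$ and $2\lambda\chi_\infty$ are both at most $\#T+\chi+O(1)$, and
\begin{equation}\label{E:main}
2\lambda\chi \le 3\,\#T+3\chi+O(1).
\end{equation}
We claim that $\chi=O(1)$. If $l \ge 5$, this follows from \eqref{E:T} and \eqref{E:main}. It remains to treat the four cases \eqref{E:four}.

Suppose that $(l,m,p)=(4,7,3)$. If $p \mid \kappa$, then $\omega_V$ is a constant multiple of $\omega_t$ by \eqref{E:linear}. So $\#T \le \chi+O(1)$, and \eqref{E:main} suffices. Otherwise $(\lambda,\kappa)=(4,7)$. Since $p \mid \kappa-\lambda$, the form $\Psi$ has no poles on $Z_\infty$, and its analogue has none on $Z_0$. The terms $\chi_\infty$ and $\chi_0$ on the right sides of \eqref{E:pair} can therefore be dropped, which gives $\chi \le (\frac13+\frac17)\#T+O(1) \le \frac{20}{21}\chi+O(1)$.

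In the other three cases, $p \ge 5$ and $\kappa \ge 8$. Put
\[
\rho=\frac{\dd\bigl(1/(U-1)\bigr)}{\dd\bigl(1/(V-1)\bigr)}
=\frac{U\,(V-1)^2\,\omega_U}{V\,(U-1)^2\,\omega_V} \in k^\times.
\]
Suppose that $\omega_\rho=0$, so that $p \mid \ord\rho$ everywhere. At a point outside $S'$ where $\{\alpha,\beta\}$ is $\{2,0\}$ or $\{3,1\}$, the order of $\rho$ would be $\pm3$ or $\pm2$. Hence $\max(\alpha,\beta) \ge 4$ on $T \setminus S'$. By \eqref{E:zeros}, $\#T \le \frac23\chi+O(1)$, and \eqref{E:main} gives $6\chi \le 5\chi+O(1)$.

Suppose instead that $\omega_\rho \ne 0$. Let $N$ be the number of distinct zeros of $\omega_U$. A pole of $\omega_\rho$ outside $S$ is a zero of $\omega_U$ or $\omega_V$ or is counted by $\chi$. So $\omega_\rho$ has at most $N+2\chi+O(1)$ zeros. Every point with $\alpha=\beta=1$ is one of them: in a local parameter $z$, the differential of a function with a simple pole has no term $\dd z/z$, so $\rho$ is a nonzero constant modulo $z^2$. Every other simple zero of $V-1$ outside $S$ has $\alpha \ge 3$, so it is a multiple zero of $\omega_U$, and there are at most $\chi-N+O(1)$ of these. At a multiple zero of $V-1$ we have $\beta \le 2\ord\omega_V$. Adding up, we find $\deg V \le 5\chi+O(1)$. Since $\kappa\chi_0$ and $2\kappa\chi_\infty$ are at most $\deg V$, we get $\chi \le \frac{3}{16}\deg V \le \frac{15}{16}\chi+O(1)$. This proves the claim.

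Now $\#T=O(1)$ by \eqref{E:T}, the form $\Psi$ has $O(1)$ poles, and $\omega_U/\omega_V$ has degree $O(1)$. At a point of multiplicity $\mu$ in $Z_0$ we have $\ord\Psi \ge \lambda\mu-1 \ge \mu$. This bounds $\deg Z_0$ if $\Psi \ne 0$. If $\Psi=0$, then $\omega_U/\omega_V$ has order $(\kappa-\lambda)\mu$ at that point, which again bounds $\deg Z_0$. The same argument for $1/U$ and $1/V$ bounds $\deg Z_\infty$.
\end{proof}

\begin{lemma}\label{L:even}
If $p=2$, then $\deg Z_0+\deg Z_\infty+\#T=O(1)$.
\end{lemma}

\begin{proof}
By \eqref{E:linear}, one of $\omega_U$, $\omega_V$, $\omega_U+\omega_V$ equals $\omega_t$. Put $\theta=1/(U+1)+1/(V+1)$. At a pole of $\theta$ outside $S$, both $U$ and $V$ are units, so $P(U)$ and $P(V)$ are regular. By \eqref{E:UV}, such a pole has even order.

Suppose that $\omega_U=\omega_V$, so that both equal $\omega_t$. Then $\alpha$ and $\beta$ are $O(1)$ on $S'$ and at most $1$ elsewhere. So outside $S'$ the function $\theta$ is regular and $\alpha=\beta$. Thus $\#T$ and $\deg\theta$ are $O(1)$. At a point of multiplicity $\mu$ in $Z_0$ or $Z_\infty$, the function
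\[
\theta^2+\theta=\frac{U}{(U+1)^2}+\frac{V}{(V+1)^2}
\]
has order exactly $\min(|\lambda|,|\kappa|)\mu$. This bounds $\deg Z_0+\deg Z_\infty$.

Suppose that $\omega_U \ne \omega_V$. We show that $H=\max(\deg U,\deg V)$ is $O(1)$, which is more than enough. Consider a zero of $V+1$ outside $S'$. If $\beta \ge 2$, then $\alpha \le 1$, so $\beta$ is even and $\ord\omega_V \ge \beta$. If $\beta=1$, then $\alpha \ge 1$. When $\alpha \ge 2$, it is even and $\ord\omega_U \ge 2$. When $\alpha=1$, the two simple poles in $\theta$ cancel, so $U/V-1$ vanishes to order at least $2$, and so does $\omega_U+\omega_V$. In all cases
\[
\beta \le \ord\omega_V+\tfrac12\ord\omega_U+\tfrac12\ord(\omega_U+\omega_V).
\]
At a zero of $V+1$ in $S'$ we have $\beta \le \ord\omega_V+1$. Sum over all zeros, using \eqref{E:zeros} and the fact that one of the three forms is $\omega_t$. The result is $\deg V \le \frac32\chi+O(1)$. By symmetry, $H \le \frac32\chi+O(1)$.

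It remains to check that $\chi \le H/2$. Both $\chi_0$ and $\chi_\infty$ are at most $H/\max(|\lambda|,|\kappa|)$, so this is clear if the maximum is at least $4$. Otherwise $m=3$, one of $\lambda,\kappa$ equals $3$, and the other has absolute value at most $2$. We are then in row B, C, or D, and $P$ has odd degree $c$. At a point of multiplicity $\mu$ in $Z_\infty$, the function $f(U)+f(V)$ has a pole of order exactly $3c\mu$. So $\mu$ is even, $\chi_\infty=0$, and $\chi \le H/3$.
\end{proof}

\begin{lemma}\label{L:points}
There is a set $\EE$ of positive integers, having $O(\log B)$ elements up to $B$, with the following property. If $d \notin \EE$ is admissible, then every nontrivial point of $X_d(k)$ lies above a special solution of \eqref{E:torus}.
\end{lemma}

\begin{proof}
Let $\EE$ be the set of $d \ge 1$ such that
\[
d\deg t=b_2p^{2j}+b_1p^j+b_0
\]
for some $j \ge 0$ and some integers $b_0,b_1,b_2$ bounded by a sufficiently large constant. It has $O(\log B)$ elements up to $B$. Consider a nontrivial point of $X_d(k)$.

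If $x_1$ is constant, then $x_2$ is a constant times $t^{-d/l}$. The multiple zeros of $x_2-1$ are zeros of $\omega_t$ and have total multiplicity $O(1)$. A simple zero would be a simple zero (for odd $p$) or a simple pole (for $p=2$) of the right side of the equation of $X_d$, which is impossible. So $d=O(1)$, and $d \in \EE$. The same holds if $x_2$ is constant.

Otherwise, use the notation above. If $V=U^{\pm1}$, the solution is special, so assume that $V \ne U^{\pm1}$. By Lemmas \ref{L:odd} and~\ref{L:even}, $\omega_U$ and $\omega_V$ have $O(1)$ zeros and poles, and $\#T=O(1)$. So the number of distinct common zeros of $U-1$ and $V-1$ is both $\deg U+O(1)$ and $\deg V+O(1)$. Let $e$ and $e'$ be the orders of $U$ and $V$ at $\pp_0$. Since $\lambda$, $\deg Z_0$, and $\deg Z_\infty$ are $O(1)$, so is $\deg(U/t^e)$. Hence
\begin{equation}\label{E:degV}
\deg V=|e|\deg t+O(1).
\end{equation}

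We claim that for each $\pp \in \{\pp_0,\pp_\infty\}$ there is $\delta_\pp \in \{0,\pm1\}$ with $\ord_\pp V=\delta_\pp e+O(1)$. By \eqref{E:degV}, we may assume that $|\ord_\pp U|$ and $|\ord_\pp V|$ are both large. Choose $U_1=U^{\pm1}$ and $V_1=V^{\pm1}$ vanishing at $\pp$. The logarithmic differential of $(U_1-1)/(V_1-1)$ has $O(1)$ poles and vanishes to large order at $\pp$, so it is zero. Then $U_1\omega_U$ and $V_1\omega_V$ have the same order at $\pp$, and the claim follows.

If $\delta_{\pp_0}=-\delta_{\pp_\infty}=\delta \ne 0$, then \eqref{E:degV} shows that $V/U^\delta$ has degree $O(1)$. This function is not identically $1$, but it takes the value $1$ at every common zero of $U-1$ and $V-1$. So $\deg U=O(1)$, and $e=O(1)$. In the remaining cases $V$ has only $O(1)$ zeros in $S$ or only $O(1)$ poles in $S$, counted with multiplicity. Then \eqref{E:degV} shows that $|e|\deg t$ is $|\kappa|\deg Z_0+O(1)$ or $|\kappa|\deg Z_\infty+O(1)$.

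In every case $e\deg t$, and therefore also $e'\deg t$, has the form $b\kappa+b'$ with integers $b,b'=O(1)$. By \eqref{E:relation}, $\pm d=\kappa e-\lambda e'$. Since $\kappa$ is $l$ or $m$ times a power of $p$, we conclude that $d \in \EE$.
\end{proof}

\subsection{Counting the points}

Let $\DD$ be the set of positive integers prime to $p(q-1)lm$. All of them are admissible. For $d \in \DD$, let $\nu(d)=\#\{i \in I : a_i \mid d\}$.

\begin{lemma}\label{L:count}
The function $\nu$ takes every integer value $N \ge \nu(1)$. Moreover, for each $h \ge 1$ it takes the value $N$ at some $d \in \DD$ with $hd \notin \EE$.
\end{lemma}

\begin{proof}
Fix $d \in \DD$. For $i \in I$ put $c_i=|a_i|/\gcd(a_i,d)$, so that $a_i \mid cd$ if and only if $c_i \mid c$. Only $O(\log B)$ types have $c_i \le B$.

We first show that if $c_i=c_j$ is large, then $i=j$. We have $ea_i=\pm e'a_j$ for some positive divisors $e,e'$ of $d$. In each of the two types, either $Q$ or $R$ is large. The corresponding integer $a_i$ or $a_j$ is congruent to $\pm l$ in the first case and to $m$ in the second, modulo a large power of $p$. So one of $e|l|,em$ equals one of $e'|l|,e'm$, according to the cases. Since $m>1$ is prime to $ld$, the two types are in the same case and $e=e'$. Then $|a_i|=|a_j|$, which forces $i=j$ because the powers of $p$ involved are large. Thus there is a finite set $J \subset I$ such that for $i \notin J$, the integer $c_i$ exceeds $1$ and differs from every other $c_j$.

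Let $M=p(q-1)lm\prod_{j \in J}a_j$. Choose a large power $Q$ of $p$ that is $1$ modulo the prime-to-$p$ part of $M$. Because $m-l$ is a power of $p$, the integer $a=mQ-l$ is prime to $M$. It is $a_i$ for the type $(1,Q,1)$, so it is divisible by some $c_i>1$. Let $c$ be the least such $c_i$. Being prime to $M$, it lies in $\DD$ and belongs to a type outside $J$. By minimality, that is the only type with $1<c_i \mid c$. Hence $\nu(cd)=\nu(d)+1$, and the first assertion follows by induction.

For the second assertion, start from $d$ with $\nu(d)=N$. All but $O(\log B)$ primes $\pi \le B$ lie in $\DD$, differ from every $c_i$, and satisfy $hd\pi \notin \EE$. For such $\pi$ we have $\nu(d\pi)=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:torus}, the number of points of $X_d(k)$ with $x_1=1$ is $\gcd(l,q-1)$ if $l \mid d$, and $0$ otherwise. The same holds for $x_2=1$ with $m$ in place of $l$. Let $\tau$ be the number of trivial points on $X_1$, and put $n_0=\tau+2\nu(1)$. Let $h \in \{l,m\}$ be odd and greater than $1$. If $d \in \DD$, then $a_i \mid hd$ if and only if $a_i \mid d$, and in that case $\gcd(a_i,q-1)=1$. So for $d \in \DD$, Lemma~\ref{L:points} gives
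\begin{align*}
\#X_d(k)&=\tau+2\nu(d) &&\text{if } d \notin \EE,\\
\#X_{hd}(k)&=\tau+\gcd(h,q-1)+2\nu(d) &&\text{if } hd \notin \EE.
\end{align*}
Since $\gcd(h,q-1)$ is odd and at most $h$, Lemma~\ref{L:count} shows that these curves realize every $n \ge n_0$ with $n \equiv n_0 \pmod 2$, and every $n \ge n_0+h-1$.

Suppose that $p$ is odd. Then $\tau=3$. If $m-l=1$, then $\nu(1)=1$ and $h \le g+1$. If $m-l=p$, then $\nu(1)=0$ and $h \le (3g+2)/2$. In both cases $n_0+h-1 \le 2g+1$, and Lemma~\ref{L:few} supplies the values $n \le 2g$.

Suppose that $p=2$. Counting the trivial points and the types with $|a_i|=1$ gives the following values; the last line records our choice of $h$.
\[
\begin{array}{c|ccccc}
 & \mathrm A\ (g=5) & \mathrm A\ (g \ge 7) & \mathrm B & \mathrm C & \mathrm D\\ \hline
\tau & 5 & 4 & 3 & 4 & 3\\
\nu(1) & 1 & \le 1 & 0 & 2 & 2\\
h & 5 & l \le (g-1)/2 & m<g & 3 & 3
\end{array}
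\]
For $g \ge 6$ we get $n_0+h-1 \le g+2$. For $g=5$, row A realizes every odd $n \ge 7$ and row C every even $n \ge 8$. So every $n \ge g+2$ occurs, and Lemma~\ref{L:few} supplies the rest.

It remains to give the algorithm. List the equations of genus $g$ of the form $y^2=F$ with $F$ a separable polynomial, or of the form in (b) if $p=2$, keeping those that satisfy (c). For each one, compute the rational points by (a), and test local solubility, which is a finite computation by the Weil bound and Hensel's lemma. Stop at the first locally soluble curve with exactly $n$ points. We have just shown that there is one.
\end{proof}

\section{Proof for number fields}

\begin{proof}[Proof of Theorem~\ref{T:number}]
By Lemma~\ref{L:few}, for existence we may assume that $6 \le n \le 4g-14$. Let
\[
G=\prod_{i=1}^{6}(x+i),\qquad \Pi=\prod_{i=1}^{2g-10}(x-i).
\]
By interpolation, choose $H \in k[x]$ of degree less than $2g-4$ such that $H \equiv 1 \pmod G$ and such that $GH$ is $0$, $1$, or a nonsquare at each root of $\Pi$. Choose these values so that the equations $y^2=G(i)H(i)$, for $1 \le i \le 2g-10$, have $n-6$ solutions in total. For all but finitely many $s \in \Z$, the right side of
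\[
Y_s\colon\quad y^2=G\cdot(H+sG\Pi)
\]
is separable of degree $2g+2$. Then $Y_s$ has genus $g$, and it has exactly $n$ rational points above the roots of $G\Pi$.

Choose $S$ so that $\OO_S$ is a principal ideal domain and $H \in \OO_S[x]$. At a coprime pair of elements of $\OO_S$, the homogenized values of $G$ and $H+sG\Pi$ are coprime. So the $x$-coordinate of any point of $Y_s(k)$ lifts to a rational point on $\varepsilon y^2=G$ for some $\varepsilon \in \OO_S^\times/\OO_S^{\times2}$. By (a), it lies in a finite set $\Sigma \subset \PP^1(k)$ independent of $s$. At each element of $\Sigma$ that is not a root of $G\Pi$, the value of the right side (its leading coefficient, if the element is $\infty$) is a polynomial of degree $1$ in $s$. By Hilbert's irreducibility theorem, infinitely many $s \in \Z$ make all these values nonsquares. For such $s$ we have $\#Y_s(k)=n$.

Now suppose that $g \ge 2n+18$. By Mazur and Rubin \cite[Corollary~1.9]{MR}, some elliptic curve over $k$ has infinitely many quadratic twists with trivial $2$-Selmer group. Only finitely many twists have a nonzero rational point of odd order. So a search that computes Selmer groups and torsion subgroups finds $E\colon y^2=\Phi(x)$, with $\Phi$ a monic cubic, such that $E(k)=0$.

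Put $\eta=0$ if $g$ is odd and $\eta=1$ if $g$ is even, and let $e=(g+1+\eta)/2$. Then $e-n-2\eta \ge 8$. As in \cite{Poonen}, choose $a,b$ independent in $k^\times/k^{\times2}$, and compute the finite set of places at which $a$, $b$, and $ab$ are all nonsquares. By weak approximation, find a monic irreducible $C$ of degree $e-n-2\eta-6$ that has a root at each of these places and is such that $(x^2-a)(x^2-b)(x^2-ab)C$ is separable. Put
\[
D=x^{2\eta}\,(x^2-a)(x^2-b)(x^2-ab)\,C\prod_{i=1}^n(x-i),
\]
a polynomial of degree $e$. Choose $s \in k^\times$ such that no root of $\Phi$ is a critical value of $s/D$; since $\Phi(0) \ne 0$, this excludes finitely many $s$. If $\eta=1$, require also that the value of $sx^2/D$ at $0$ be a nonsquare.

The curve $X\colon y^2=\Phi(s/D(x))$ has $3e+(e-2\eta)=2g+2$ branch points, so its genus is $g$. It maps to $E$, so its rational points lie above rational roots of $D$. There is one above each of $1,\dots,n$, and none above the double root if $\eta=1$. Finally, $D$ has a simple root in every $k_v$, so $X$ is locally soluble.
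\end{proof}

\section{Other families and smaller genus}\label{S:other}

\subsection{Rational function fields}

Ulmer and Voloch \cite{UV} study the curves $y^r=h(x)h(t^d/x)$ over $\F_q(t)$. They point out a large gap between the known upper and lower bounds for the number of rational points, and raise the problem of identifying all the points. For the related curves $X_d$ this can be done. Indeed, if $k=\F_q(t)$, then Lemma~\ref{L:points} holds for every admissible $d$. To see this, suppose that $X_d$ had a nontrivial point above a solution that is not special. Substituting $t^e$ for $t$ would give such a point on $X_{de}$ for every admissible $e$, contradicting the sparseness of $\EE$.

\subsection{Genus $2$, $3$, and $4$}

If $g \in \{2,3,4\}$ and $p \nmid g(g+1)$, the curves $X_d$ with $(l,m)=(g,g+1)$ still have genus $g$, and their trivial and special points can be counted as above. What is missing is Lemma~\ref{L:odd}, since \eqref{E:T} and \eqref{E:main} do not bound $\chi$ when $\lambda \le 4$. We do not know whether these curves have other points, or whether Theorem~\ref{T:main} holds in these three genera.

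\begin{thebibliography}{CHM97}

\bibitem[CHM97]{CHM} L. Caporaso, J. Harris, and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.

\bibitem[Cla09]{Clark} P. L. Clark, \emph{Curves over global fields violating the Hasse principle}, arXiv:0905.3459.

\bibitem[CUV12]{CUV} R. Concei\c{c}\~ao, D. Ulmer, and J. F. Voloch, \emph{Unboundedness of the number of rational points on curves over function fields}, New York J. Math. \textbf{18} (2012), 291--293.

\bibitem[CZ13]{CZ} P. Corvaja and U. Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. \textbf{15} (2013), 1927--1942.

\bibitem[Fal83]{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Leg16]{Legrand} F. Legrand, \emph{Twists of superelliptic curves without rational points}, arXiv:1603.07171.

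\bibitem[Mas84]{Mason} R. C. Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. 96, Cambridge University Press, 1984.

\bibitem[MR10]{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. \textbf{181} (2010), 541--575.

\bibitem[Poo10]{Poonen} B. Poonen, \emph{Curves over every global field violating the local-global principle}, arXiv:0902.3965, version of May 2010.

\bibitem[Sam66]{Samuel} P. Samuel, \emph{Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell}, Publ. Math. IH\'ES \textbf{29} (1966), 55--62.

\bibitem[San24]{Santicola} K. Santicola, \emph{Curves with prescribed rational points}, arXiv:2401.09396.

\bibitem[Szp81]{Szpiro} L. Szpiro, \emph{Propri\'et\'es num\'eriques du faisceau dualisant relatif}, Ast\'erisque \textbf{86} (1981), 44--78.

\bibitem[UV16]{UV} D. Ulmer and J. F. Voloch, \emph{On the number of rational points on special families of curves over function fields}, arXiv:1612.04325.

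\bibitem[Wu22]{Wu} H. Wu, \emph{Tate--Shafarevich groups of elliptic curves with nontrivial $2$-torsion subgroups}, arXiv:2205.05376.

\end{thebibliography}

\end{document}
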